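\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amstext}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\numberwithin{equation}{section}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\crd}{\mathrm{crd}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\es}{\emptyset}
\newcommand{\meq}{^{\mathrm{eq}}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
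\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mbK}{\mathbf{K}}
\newcommand{\mbbZ}{\mathbb{Z}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title[Simple homogeneous structures and random structures]
{Binary simple homogeneous structures are interpretable in random structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that every countable homogeneous structure with a finite binary relational
vocabulary and a simple theory is interpretable in a random structure.
Nothing is assumed about primitivity, height or algebraic closure.
If the SU-rank is $r$, then a random structure of arity $r+1$ suffices, and this bound
is optimal for every $r$.
We also show that every such structure has the finite submodel property and a decidable
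theory, which answers two questions of Koponen, that it has only finitely many minimal
forbidden substructures, and that it has a homogeneous Ramsey expansion with a finite
relational vocabulary.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In this article a {\em homogeneous} structure is a countably infinite structure with a
finite relational vocabulary in which all finite partial isomorphisms extend to
automorphisms. It is {\em $n$-ary} if its relation symbols have arity at most $n$,
{\em binary} if it is 2-ary, and {\em simple} if its theory is simple.
The stable homogeneous structures are described by the theory of Lachlan and his
collaborators \cite{Lach}. The basic unstable simple examples are the Rado graph and, more
generally, the {\em random structures} (Section~\ref{sec random}), in which the relations
on different finite sets can be chosen without ever running into an obstruction.
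We are concerned with the following problem:

\begin{itemize}
\item[] {\em Which binary homogeneous structures are interpretable in a random structure,
and what arity must the random structure have?}
\end{itemize}

\noindent
The first answers are due to Koponen \cite{Kop17a}, who built on joint work with Ahlman
\cite{AK}. She proved that a binary, homogeneous, simple and 1-based structure is strongly
interpretable in a binary random structure if it is primitive or, more generally, if it has
height~1 and distinct elements have distinct algebraic closures. She also proposed
to look for a version that covers all finite heights.
It was later shown that binary simple homogeneous structures are always 1-based and of
finite SU-rank, and that the primitive ones have rank~1 and are themselves random
\cite{Kop16, Kop17b}. The most complete account of the imprimitive case is \cite{Kop18a},
where dividing and the extension properties of such a structure are described by means of
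its $\es$-definable equivalence relations. That description does not provide an
interpretation in a random structure, and it leaves open whether these structures can be
approximated by finite ones.
For higher arities, Palac\'{i}n \cite{Pal} obtained randomness from 2-transitivity and an
amalgamation hypothesis, and Baldwin, Freitag and Mutchnik \cite{BFM} proved that all simple
homogeneous structures are 1-based and of finite rank.

Our first result removes all the additional hypotheses of \cite{Kop17a}.
The SU-rank of a structure is the largest SU-rank of one of its elements.

\begin{theor}\label{main}
Let $\mcM$ be binary, homogeneous and simple, and let $r$ be its SU-rank.
Then $\mcM$ is interpretable in an $(r+1)$-ary random structure $\mcR$, by quantifier-free
formulas without parameters. Once two elements of $\mcR$ are named, $\mcM$ is strongly
interpretable in it.
\end{theor}

\noindent
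Random structures are simple and interpretations preserve simplicity. So {\em a binary
homogeneous structure is interpretable in a random structure if and only if it is simple.}
This fails for ternary structures: uncountably many of them are simple and homogeneous
\cite{Kop18b}, while only countably many are interpretable in random structures.

For the structures treated in \cite{Kop17a} the random structure can be taken binary.
In general the arity has to grow, and it is not bounded in terms of the height.

\begin{theor}\label{optimal}
(i) For every $r \geq 1$ there is a binary simple homogeneous structure of SU-rank $r$ which
is not interpretable, even with parameters, in any $r$-ary random structure.\\
(ii) For every prime $p$ there is a binary stable homogeneous structure of height~1 which is
not interpretable, even with parameters, in any $(p-1)$-ary random structure.
\end{theor}

\noindent
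Thus the bound in Theorem~\ref{main} is optimal for every $r$. Part~(ii), with $p = 3$, shows
that the hypothesis on algebraic closures in \cite[Theorem~1.2(ii)]{Kop17a} is needed.

A structure has the {\em finite submodel property} if each sentence that holds in it holds in
one of its finite substructures. In the introduction of \cite{Kop18a}, Koponen asks whether all
binary simple homogeneous structures have this property and whether their theories are
decidable. Both statements were known for stable homogeneous structures \cite{Lach}. For
$\omega$-categorical simple structures the finite submodel property was known under further
hypotheses on the independence of definable relations \cite{Djo06, Kop09}.
We answer both questions.

\begin{theor}\label{finiteness}
Let $\mcM$ be binary, homogeneous and simple, and let $r$ be its SU-rank.\\
(i) $\mcM$ has the finite submodel property.\\
(ii) Up to isomorphism, $\mcM$ has only finitely many minimal forbidden structures.
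Hence $Th(\mcM)$ is decidable.\\
(iii) $\mcM$ has an $(r+1)$-ary homogeneous expansion whose age is a Ramsey class.
\end{theor}

\noindent
In particular, a binary vocabulary admits only countably many simple homogeneous structures.
Part~(iii) settles the binary simple case of a question of Bodirsky, Pinsker and Tsankov
\cite{BPT}, which is open in general; see \cite{BHJN}.

The proof of Theorem~\ref{main} differs from the one in \cite{Kop17a} in that the random
structure is not found inside $\mcM\meq$. We start from a random structure $\mcR$ and attach
a model of $Th(\mcM)$ to every set of at most $r$ of its points. The joint type of two such
models is read off from $\mcR$. Finitely many elements from each model then make up a copy
of $\mcM$.
Several ingredients are borrowed. The coordinates of Section~\ref{sec coordinates} are a
variant of those of Djordjevi\'{c} \cite{Djo06}. Playing the independence theorem against
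binarity is the method of \cite{AL, AK, Kop17b, Kop18a}. Independent systems of models go back to
Shelah \cite[Chapter~XII]{She}. Structures built by successive choices on finite
sets appear in \cite{CT, Kru}, and \cite{CT} uses local orderings to break symmetry.

Section~\ref{sec prelim} collects the background. In Section~\ref{sec systems} we show that
the types of pairs in an independent system of models can be prescribed freely.
Theorem~\ref{main} is proved in Section~\ref{sec interpretation}, except for
Lemma~\ref{one step}, whose proof takes up Section~\ref{sec one step}.
Theorems~\ref{finiteness} and~\ref{optimal} are proved in Sections~\ref{sec finiteness}
and~\ref{sec examples}.

\section{Preliminaries}\label{sec prelim}

\subsection{Notation and terminology}

Structures are written $\mcA, \mcM, \ldots$ and their universes $A, M, \ldots$.
We write $\mcP(s)$ for the power set of $s$ and $[A]^{\leq r}$ for the set of subsets of $A$
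with at most $r$ elements. Two sets are {\em incomparable} if neither includes the other.
Unions of parameter sets are often written by juxtaposition.

A finite structure is {\em permitted} with respect to $\mcM$ if it embeds into $\mcM$, and
{\em forbidden} otherwise. The permitted structures form the {\em age} of $\mcM$.
A forbidden structure is {\em minimal} if all its proper substructures are permitted.
Homogeneous structures are $\omega$-categorical and eliminate quantifiers
\cite[Section~7.4]{Hod}.

The closures $\acl$ and $\dcl$ always include imaginary elements, and {\em closed} means
algebraically closed in this sense. Elements of the home sort are called {\em real}.
We write $a \equiv_B a'$ for $\tp(a/B) = \tp(a'/B)$. Letters such as $a$ and $b$ may denote
infinite tuples. A {\em 1-type} is a complete type of one real element.

\subsection{Binary simple homogeneous structures}\label{sec simple}

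The basic properties of independence and SU-rank in simple theories \cite{Wag} are used
without comment. From now on:

\begin{itemize}
\item[] {\bf $\mcM$ is binary, homogeneous and simple, $r$ is its SU-rank, and $\mcU$ is a
monster model of $Th(\mcM)$.}
\end{itemize}

\noindent
Unless another structure is indicated, we work in $\mcU\meq$. By quantifier elimination, the
type of a real tuple is determined by the types of its subtuples of length at most~2.
We refer to this as {\em binarity}. The next fact is from \cite{Kop16, Kop17b}; it is stated
in this form in \cite[Section~2.3]{Kop18a}.

\begin{fact}\label{basic fact}
(i) $Th(\mcM)$ is supersimple and $1 \leq r < \omega$.\\
(ii) $Th(\mcM)$ is 1-based: all sets $A$ and $B$ are independent over
$\acl(A) \cap \acl(B)$.\\
(iii) Dependence is trivial: if $A \ind_C b$ for all $b \in B$, then $A \ind_C B$.
\end{fact}

\noindent
In a supersimple theory, Lascar strong types coincide with strong types \cite{BPW}.
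So the independence theorem holds over all closed sets:

\begin{fact}\label{independence theorem}
Let $E$ be closed. If $B \ind_E C$, $b \ind_E B$, $c \ind_E C$ and $b \equiv_E c$, then there
is $d$ with $d \equiv_{EB} b$, $d \equiv_{EC} c$ and $d \ind_E BC$.
\end{fact}

\noindent
If $B$ is finite then, by $\omega$-categoricity, $\acl(B)$ has finitely many real elements and
there are finitely many 1-types over $\acl(B)$ (see \cite[Section~2.4]{AK}).
Let $\tau(n)$ be the largest number of 1-types over $\acl(B)$ for real sets $B$ with
$|B| \leq n$. Recall also that if $N$ is the universe of an elementary substructure of $\mcU$,
then $\acl(N) = \dcl(N)$ and all real elements of this set are in $N$.

A simple structure has {\em height 1} if its universe is included in the algebraic closure of a
$\es$-definable set of imaginaries of SU-rank~1 that meets finitely many sorts.
This notion is needed only for Theorem~\ref{optimal}(ii).

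\subsection{Coordinates}\label{sec coordinates}

The following version of the coordinatization in \cite{Djo06} and \cite[Section~3]{Kop18a}
reduces independence to a calculation with sets.

\begin{defin}
For a closed set $c = \acl(e)$, where $e$ is an imaginary element, let $c^-$ be the algebraic
closure of $\{e' \in c : \acl(e') \neq c\}$. We call $c$ a {\em coordinate} if $c^- \neq c$.
For any set $A$, let $\crd(A)$ be the set of coordinates included in $\acl(A)$.
\end{defin}

\noindent
Coordinates are partially ordered by inclusion, $\crd(A)$ is downward closed, and
$\crd(\es) = \es$. A set of coordinates that is used as a parameter set stands for its union.

\begin{lem}\label{coordinates}
(i) $\acl(A) = \acl(\crd(A))$.\\
(ii) $\crd(\bigcup_i A_i) = \bigcup_i \crd(A_i)$.\\
(iii) $A \ind_C B$ if and only if $\crd(A) \cap \crd(B) \subseteq \crd(C)$.\\
(iv) $|\crd(a)| \leq r$ for every real element $a$.
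\end{lem}

\begin{proof}
(i) We show that $e \in \acl(\crd(e))$ by induction on $\su(e)$. This is clear if $\acl(e)$ is
a coordinate. Otherwise $e$ is algebraic over the elements $e'$ with
$\acl(e') \subsetneq \acl(e)$, and these have smaller rank.

(ii) Suppose that $c$ belongs to the left side but to no $\crd(A_i)$. Then
$c \cap \acl(A_i) \subseteq c^-$, so $c \ind_{c^-} A_i$ by 1-basedness. By triviality,
$c \ind_{c^-} \bigcup_i A_i$. Hence $c = c^-$, a contradiction.

(iii) If $A \ind_C B$, then $\acl(A) \cap \acl(B) \subseteq \acl(C)$, which gives the
inclusion. Conversely, the inclusion and~(ii) imply that $\acl(AC) \cap \acl(BC)$ has the same
coordinates as $C$. By~(i) it equals $\acl(C)$, and 1-basedness applies.

(iv) List any $n$ distinct members of $\crd(a)$ as $c_1, \ldots, c_n$ so that
$c_j \not\subseteq c_i$ for $i < j$. By~(ii), $c_j \not\subseteq \acl(c_1 \ldots c_{j-1})$.
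The Lascar inequalities give $n \leq \su(a)$.
\end{proof}

\noindent
This lemma will mostly be used without reference.

\subsection{Random structures}\label{sec random}

A {\em complex} is a nonempty family of finite sets which is closed under subsets.

\begin{defin}\label{def random}
A homogeneous structure $\mcR$ is a {\em random structure} if the following holds.
Let $A$ be finite, let $\mcS \subseteq \mcP(A)$ be a complex, and let every $s \in \mcS$ carry
a permitted structure $\mcA_s$, where $\mcA_t$ is a substructure of $\mcA_s$ for
$t \subseteq s$. Then some permitted structure on $A$ has all $\mcA_s$ as substructures.
\end{defin}

\noindent
This is disjoint $n$-amalgamation for all $n$ in the sense of \cite{Kru}; compare
\cite[Section~4]{Pal}. For binary structures it is the notion used in \cite{Kop17a}, except
that finitely many $\es$-definable elements are tolerated there. Such elements make no
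difference to what can be interpreted. The structure that we construct for
Theorem~\ref{main} is of the most restrictive kind: it is the Fra\"{i}ss\'{e} limit of a
parametric class \cite[Section~4.2]{EF}, and it is also random in the sense of
\cite[Definition~2.2]{Kop18b}. The next fact is well known.

\begin{fact}\label{random fact}
Let $\mcR$ be a random structure, and compute independence and closures in $\mcR\meq$.\\
(i) $\mcR$ is simple, and real sets satisfy $A \ind_C B$ if and only if
$A \cap B \subseteq C$. In particular $\mcR$ has SU-rank 1 and $\acl(C) \cap R = C$ for
$C \subseteq R$.\\
(ii) If $C \subseteq R$ is finite, then $\acl(C) = \dcl(C)$.
\end{fact}

\begin{proof}
Definition~\ref{def random} and compactness give extension and the independence theorem for
the relation $A \cap B \subseteq C$, so (i) follows from the Kim--Pillay theorem
(see \cite[Section~3]{Kru}).
For~(ii) it suffices to show that finite tuples $a \equiv_C a'$ from $R \setminus C$ have the
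same type over $\acl(C)$. Moving $a'$ over $\acl(C)$, we may assume that they are disjoint.
Take $b \equiv_{\acl(C)} a$ disjoint from $a$. By Definition~\ref{def random} and homogeneity
there is $b'$ with $b'a \equiv_C ba \equiv_C b'a'$. Then
$a \equiv_{\acl(C)} b' \equiv_{\acl(C)} a'$.
\end{proof}

\subsection{Interpretability}

An {\em interpretation} of a structure $\mcA$ in $\mcR$ is a map from a definable subset of some
$R^n$ onto $A$ such that the preimages of equality and of the basic relations of $\mcA$ are
definable. Parameters are allowed only when we say so. As in \cite{Kop17a}, $\mcA$ is
{\em strongly interpretable} in $\mcR$ if the map can be chosen bijective.

\section{Strong types and systems of models}\label{sec systems}

\noindent
Binarity gives information about types over real sets, whereas the independence theorem
requires information about types over closed sets. The following lemma closes this gap.

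\begin{lem}\label{strong types}
Let $B$ be a real set and let $E \subseteq \acl(B)$ be closed. Let $a$ and $a'$ be real tuples
with $a \ind_E B$ and $a' \ind_E B$. If $a \equiv_E a'$ and $a \equiv_B a'$, then
$a \equiv_{\acl(B)} a'$.
\end{lem}

\begin{proof}
Choose $b \equiv_{\acl(B)} a$ with $b \ind_B a$. Then $b \ind_E a$ and $b \equiv_E a'$.
As $a \ind_E \acl(B)$, the independence theorem over $E$ gives $b'$ such that
\[ b' \equiv_{Ea} b \quad \text{and} \quad b' \equiv_{\acl(B)} a'. \]
Now $b'$ and $b$ have the same type over $a$ and the same type over $B$. By binarity, some
automorphism fixes $aB$ and sends $b$ to $b'$. It preserves $\acl(B)$ as a set, so from
$b \equiv_{\acl(B)} a$ we get $b' \equiv_{\acl(B)} a$. Hence $a' \equiv_{\acl(B)} a$.
\end{proof}

\noindent
Fix a variable $x_{t,j}$ for every finite set $t$ and every $j < \omega$, and put
$x_s = \{x_{t,j} : t \subseteq s, \ j < \omega\}$. For finite sets $s$ and $t$ let
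$\langle s,t \rangle$ be the complex $\mcP(s) \cup \mcP(t)$.

\begin{defin}\label{def system}
Let $\mcS$ be a complex.\\
(i) A {\em system} on $\mcS$ is an assignment of real elements to the variables in
$\bigcup_{s \in \mcS} x_s$ with the following two properties, where $N_s$ is the tuple assigned
to $x_s$. First, each $N_s$ enumerates an elementary substructure of $\mcU$ without repetition.
Second, $N_s \ind_{N_{s \cap t}} N_t$ for all $s, t \in \mcS$, or equivalently,
\begin{equation}\label{meet}
\crd(N_s) \cap \crd(N_t) = \crd(N_{s \cap t}).
\end{equation}
We put $N_{<s} = \bigcup_{t \subsetneq s} N_t$ and, for $\mcT \subseteq \mcS$,
$N_\mcT = \bigcup_{t \in \mcT} N_t$.\\
(ii) A {\em coherent family} on $\mcS$ consists of complete types $p_{s,t} = p_{t,s}$, for
$s,t \in \mcS$, such that $p_{s,t}$ is the type of a system on $\langle s,t \rangle$ and
$p_{s',t'} \subseteq p_{s,t}$ whenever $s', t' \in \langle s,t \rangle$.
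We write $p_s$ for $p_{s,s}$, so $p_{s,t} = p_s$ if $t \subseteq s$.
\end{defin}

\noindent
In a system we have $N_s \cap N_t = N_{s \cap t}$, so different variables have different values.

\begin{prop}\label{gluing}
Every coherent family on $\mcS$ is realized by a system on $\mcS$, and any two such systems have
the same type.
\end{prop}

\begin{proof}
Uniqueness follows from binarity. For existence we may assume, by compactness, that $\mcS$ is
finite, and we use induction on $|\mcS|$. The case $\mcS = \{\es\}$ is clear. Otherwise let $s$
be maximal in $\mcS$, and let $(N_t)$ realize the family on $\mcS' = \mcS \setminus \{s\}$.
By binarity, $N_{<s}$ realizes the corresponding restriction of $p_s$, so it extends to a
realization $a$ of $p_s$. Put $E = \acl(N_{<s})$.

\medskip
\noindent
{\bf Claim 1.} {\em For each $t \in \mcS'$ there is $a_t \equiv_E a$ such that $(a_t, N_t)$
realizes $p_{s,t}$.}

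\medskip
\noindent
By binarity, $N_{<s}N_t$ realizes the corresponding restriction of $p_{s,t}$. So there is $b$
extending $N_{<s}$ such that $(b, N_t)$ realizes $p_{s,t}$. Let $g$ be an automorphism with
$g(b) = a$. It fixes $N_{<s}$ pointwise, and hence also
$E_0 = \acl(N_{s \cap t}) = \dcl(N_{s \cap t})$. Since $N_t \ind_{E_0} N_{<s}$,
Lemma~\ref{strong types} gives $g(N_t) \equiv_E N_t$. Let $h$ be an automorphism over $E$ with
$hg(N_t) = N_t$. Then $a_t = h(a)$ is as claimed. Note that $a_t \ind_E N_t$, because
$a_t \ind_{N_{s \cap t}} N_t$.

\medskip
\noindent
{\bf Claim 2.} {\em Let $\mcT$ be a complex with
$\mcP(s) \setminus \{s\} \subseteq \mcT \subseteq \mcS'$. Then there is $b \equiv_E a$ such that
$b \ind_E N_\mcT$ and $(b, N_t)$ realizes $p_{s,t}$ for all $t \in \mcT$.}

\medskip
\noindent
For the smallest $\mcT$ take $b = a$. It remains to pass from $\mcT$ to $\mcT \cup \{t\}$, where
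$t$ is minimal in $\mcS' \setminus \mcT$. Let $b$ work for $\mcT$ and put
$Z = \acl(N_{<s}N_{<t})$. For every $t' \subsetneq t$, both $(b, N_{t'})$ and $(a_t, N_{t'})$
realize $p_{s,t'}$. By binarity, $b$ and $a_t$ have the same type over $N_{<s}N_{<t}$.
They also have the same type over $E$, and both are independent from $Z$ over $E$.
So $b \equiv_Z a_t$ by Lemma~\ref{strong types}.
If $v \in \mcT$ then $t \cap v \subsetneq t$, so (\ref{meet}) gives $N_t \ind_Z N_\mcT$.
By the independence theorem there is $b'$ with
\[ b' \equiv_{ZN_\mcT} b, \qquad b' \equiv_{ZN_t} a_t, \qquad b' \ind_Z N_\mcT N_t. \]
By transitivity $b' \ind_E N_\mcT N_t$, so $b'$ works for $\mcT \cup \{t\}$.

\medskip
\noindent
Finally let $N_s$ be the tuple given by Claim~2 for $\mcT = \mcS'$.
\end{proof}

\begin{lem}\label{completion}
Let $s$ and $t$ be incomparable. Consider an assignment to $x_s \cup x_t$ whose restrictions to
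$\langle s,t \rangle \setminus \{s\}$ and to $\langle s,t \rangle \setminus \{t\}$ are systems.
If $N_s$ and $N_t$ are independent over $N_{<s}N_{<t}$, then it is a system on
$\langle s,t \rangle$.
\end{lem}

\begin{proof}
Only (\ref{meet}) for the pair $s,t$ needs checking. Any $c \in \crd(N_s) \cap \crd(N_t)$ belongs
to $\crd(N_v)$ for some proper subset $v$ of $s$ or of $t$, say of $s$. Then
$c \in \crd(N_v) \cap \crd(N_t) = \crd(N_{v \cap t}) \subseteq \crd(N_{s \cap t})$.
\end{proof}

\section{The interpretation}\label{sec interpretation}

\noindent
This section contains the proof of Theorem~\ref{main}. Define
\[ \beta_0 = 0, \qquad \beta_{j+1} = (j+1)\big(\beta_j + \tau(\beta_j)\big), \]
and let $m$ be the number of complete types of $Th(\mcM)$ in $2\beta_r$ variables.

\begin{defin}\label{def R}
Let $\mbK$ be the class of finite sets $A$ equipped with
\begin{itemize}
\item a linear order $<_s$ on each $s \in [A]^{\leq r+1}$, and
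\item an element $\lambda_j(t,i) \in \mbbZ/m\mbbZ$ for each $1 \leq j \leq r$, each nonempty
$t \in [A]^{\leq r}$ and each $i \in A \setminus t$.
\end{itemize}
No compatibility between these data is required. We code them in an $(r+1)$-ary vocabulary, by
relations saying `$(v_1, \ldots, v_k)$ is the increasing enumeration of
$\{v_1, \ldots, v_k\}$' and `$v_1, \ldots, v_k$ are distinct and
$\lambda_j(\{v_1, \ldots, v_{k-1}\}, v_k) = \alpha$', for $2 \leq k \leq r+1$.
Let $\mcR$ be the Fra\"{i}ss\'{e} limit of $\mbK$.
\end{defin}

\noindent
Regard $\lambda_j(t,i)$ as belonging to the set $t \cup \{i\}$. The data that belong to different
sets are then chosen independently. So $\mbK$ is a parametric class and $\mcR$ is an $(r+1)$-ary
random structure.

For incomparable sets $s$ and $t$ of size at most $r$, in $\mcR$ or in a member of $\mbK$, define
the {\em label}
\begin{equation}\label{label}
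\ell(s,t) \ = \ \sum_{i \in s \setminus t} \lambda_{|s|}(t,i) \ + \
\sum_{i \in t \setminus s} \lambda_{|t|}(s,i).
\end{equation}
Independent labels on all such pairs would require arity $2r$. These sums only require
arity $r+1$, and Section~\ref{sec one step} shows that they leave enough freedom.

\begin{defin}
A {\em cell} consists of a complex $\langle s,t \rangle$ with $|s|, |t| \leq r$, a linear order on
each member of $[s \cup t]^{\leq r+1}$, and a label $\ell(s',t') \in \mbbZ/m\mbbZ$ for each
unordered pair of incomparable $s', t' \in \langle s,t \rangle$. Its {\em subcells} are its
restrictions to the complexes $\langle s',t' \rangle$ with $s', t' \in \langle s,t \rangle$.
An {\em isomorphism} of cells is a bijection $f$ between the underlying sets which preserves the
complex, the orders and the labels. It acts on variables by $x_{v,j} \mapsto x_{f(v),j}$.
\end{defin}

\noindent
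{\em Cells are rigid, even if the labels are ignored.} Indeed, an automorphism permutes the one or
two maximal members of the complex. Its square preserves each of them together with its order, so
the square is the identity. And no two points can be exchanged, since all 2-element sets are
ordered.

Given a system and sets of variables $y_s \subseteq x_s$, we write $B_s$ for the tuple assigned to
$y_s$, and $B_{<s} = \bigcup_{t \subsetneq s} B_t$.

\begin{lem}\label{rule}
One can attach to each cell on $\langle s,t \rangle$ the type $p_{s,t}$ of a system on
$\langle s,t \rangle$, and to each cell on $\mcP(u)$ a set $y_u \subseteq x_u$, so that the
following hold.
\begin{itemize}
\item[(a)] Isomorphisms of cells preserve the attached types and sets.
\item[(b)] The type of a cell includes the types of its subcells. Moreover
$|y_u| \leq \beta_{|u|}$, and $y_s \subseteq y_u$ if $s \subseteq u$.
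\item[(c)] In a realization of $p_u$, if $i \in u$ and $s = u \setminus \{i\}$, then every 1-type
over $\acl(B_s)$ is realized by some $w \in B_u$ with $w \ind_{B_s} N_{<u}$.
\item[(d)] In a realization of $p_u$, we have
$\crd(B_u) \cap \crd(N_{<u}) \subseteq \crd(B_{<u})$.
\item[(e)] Let a cell on $\langle s,t \rangle$ be given, with $s$ and $t$ incomparable. Let $q$ be
the type of a system on $\langle s,t \rangle$ which includes the types of all proper subcells.
Then, by changing only the label $\ell(s,t)$, one can obtain a cell whose type agrees with $q$ on
the variables $y_s \cup y_t$.
\end{itemize}
\end{lem}

\begin{proof}
We use recursion on the size of the complex. Let $p_\es$ be the type of an enumeration of $M$, and
let $y_\es = \es$.

Consider a cell on $\mcP(u)$ with $u \neq \es$. The types of its proper subcells form a coherent
family on $\mcP(u) \setminus \{u\}$, which we realize by Proposition~\ref{gluing}. For each
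$s = u \setminus \{i\}$ with $i \in u$, and each 1-type over $\acl(B_s)$, choose a realization $w$
with $w \ind_{B_s} N_{<u}$. Let $B_u$ consist of $B_{<u}$ and these elements. Then
$|B_u| \leq \beta_{|u|}$ and (c) holds, and (d) follows from Lemma~\ref{coordinates}(ii),(iii).
Choose a countable elementary substructure which includes $N_{<u}B_u$ and has infinitely many
elements outside $N_{<u}$, and assign those elements bijectively to the variables $x_{u,j}$.
This defines $p_u$ and $y_u$. We do this for one cell in each isomorphism class and transfer the
result to the others. By rigidity the transfer is unambiguous.

Now let $s$ and $t$ be incomparable, and consider a cell on $\langle s,t \rangle$ from which the
label $\ell(s,t)$ has been erased. The remaining data determine all proper subcells, and hence
their types and the sets $y_s$ and $y_t$. Let $Q$ be the set of types $q$ as in~(e).
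We check that $Q \neq \es$. By Proposition~\ref{gluing} the given types are realized by systems on
$\langle s,t \rangle \setminus \{s\}$ and on $\langle s,t \rangle \setminus \{t\}$, and by its
uniqueness part we can arrange that these have the same $N_{<s}N_{<t}$. Move $N_t$ over
$N_{<s}N_{<t}$ so that it becomes independent from $N_s$ over this set, and apply
Lemma~\ref{completion}.

As $|y_s \cup y_t| \leq 2\beta_r$, the members of $Q$ have at most $m$ different restrictions to
$y_s \cup y_t$. Choose $q_\alpha \in Q$, for $\alpha \in \mbbZ/m\mbbZ$, so that all these
restrictions occur, and attach $q_\alpha$ to the cell in which $\ell(s,t) = \alpha$.
Again we make the choice once for each isomorphism class of the remaining data, and transfer it by
rigidity.
\end{proof}

\noindent
Let $\mcA$ be $\mcR$ or a member of $\mbK$. With the labels~(\ref{label}), any
$s, t \in [A]^{\leq r}$ determine a cell. So Lemma~\ref{rule} gives a coherent family on
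$[A]^{\leq r}$, which we call the {\em family of $\mcA$}, together with sets $y_s$.
Using Proposition~\ref{gluing},

\begin{itemize}
\item[] {\bf we fix a system $(N_s)$ on $[R]^{\leq r}$ which realizes the family of $\mcR$.}
\end{itemize}

\noindent
Let $a_{s,j}$ be the value of $x_{s,j}$. For $F \subseteq R$ let $N_F$ and $B_F$ be the unions of
the $N_t$ and of the $B_t$, respectively, over $t \in [F]^{\leq r}$. The main technical step is
the following lemma, which we prove in Section~\ref{sec one step}.

\begin{lem}\label{one step}
Let $F \subseteq R$ be finite, let $s \subseteq F$ with $|s| < r$, and let $w^*$ be a real element
with $w^* \ind_{B_s} B_F$. Then there are $i \in R \setminus F$ and $w \in B_{s \cup \{i\}}$ such
that $w \equiv_{\acl(B_F)} w^*$.
\end{lem}

\noindent
Let $c \in \crd(B_R)$. By~(\ref{meet}) there is a least $s$ with $c \in \crd(N_s)$. We call it the
{\em support} of $c$, written $\supp(c)$. We have
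\begin{equation}\label{support}
c \in \crd(B_{\supp(c)}).
\end{equation}
To see this, take $u$ minimal with $c \in \crd(B_u)$. Then $\supp(c) \subseteq u$, and a strict
inclusion would contradict Lemma~\ref{rule}(d). For a set $D$ of coordinates, $\supp(D)$ is the
union of their supports.

\begin{defin}
A coordinate $c \in \crd(B_R)$ is {\em good} if, for every coordinate $d \subseteq c$, at most one
point of $\supp(d)$ lies outside the supports of all coordinates $e \subsetneq d$.
Let $\mcM'$ be the substructure of $\mcU$ formed by the real elements all of whose coordinates are
good.
\end{defin}

\noindent
Let $D$ be a finite downward closed set of good coordinates. Each point of $\supp(D)$ is the
exceptional point of any $d \in D$ which is minimal with that point in its support. Together
with~(\ref{support}) this gives
\begin{equation}\label{small support}
|\supp(D)| \leq |D| \quad \text{and} \quad D \subseteq \crd(B_{\supp(D)}).
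\end{equation}

\begin{lem}\label{elementary}
$\mcM'$ is an elementary substructure of $\mcU$.
\end{lem}

\begin{proof}
Every finite $A \subseteq M'$ is included in $\acl(D)$ for the finite downward closed set
$D = \crd(A)$ of good coordinates. By the Tarski--Vaught test it therefore suffices to prove the
following: {\em if $D$ is a finite downward closed set of good coordinates and $b$ is a real
element, then $\tp(b/\acl(D))$ is realized in $M'$.}

We use induction on $|\crd(b) \setminus D|$. If this number is 0, then $b \in M'$. Otherwise put
$F = \supp(D)$. Moving $b$ over $\acl(D)$, we may assume that $b \ind_D B_F$. Let $c$ be minimal in
$\crd(b) \setminus D$; then $c \notin \crd(B_F)$. Let $D_0$ be the set of coordinates properly
included in $c$, and put $s = \supp(D_0)$. We have $D_0 \subseteq D$, and $|D_0| < r$ by
Lemma~\ref{coordinates}(iv). So $s \subseteq F$, and $|s| < r$ by~(\ref{small support}).

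Choose $w^* \equiv_c b$ with $w^* \ind_c B_F$. Then $c \in \crd(w^*)$ and
\[ \crd(w^*) \cap \crd(B_F) \ \subseteq \ \crd(c) \setminus \{c\} \ = \ D_0 \ \subseteq \
\crd(B_s). \]
Thus $w^* \ind_{B_s} B_F$. By Lemma~\ref{one step} there are $i \in R$ and an automorphism $g$ over
$\acl(B_F)$ with $g(w^*) \in B_{s \cup \{i\}}$. By~(\ref{small support}), $g$ fixes $\acl(D)$
pointwise. Now $g(c) \in \crd(B_{s \cup \{i\}})$, so $\supp(g(c)) \subseteq s \cup \{i\}$, and the
coordinates properly included in $g(c)$ are those in $D_0$. Hence $g(c)$ is good and
$D' = D \cup \{g(c)\}$ is downward closed. Since
$|\crd(g(b)) \setminus D'| < |\crd(b) \setminus D|$, the type of $g(b)$ over $\acl(D')$ is realized
in $M'$. It extends $\tp(b/\acl(D))$.
\end{proof}

\begin{lem}\label{finite fibres}
For $s \in [R]^{\leq r}$ let $J_s = \{j : a_{s,j} \in M'\}$. Then $(s,j) \mapsto a_{s,j}$ is a
bijection from $\{(s,j) : s \in [R]^{\leq r}, \ j \in J_s\}$ onto $M'$. Each $J_s$ is finite and
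depends only on the isomorphism type of the substructure of $\mcR$ on $s$.
\end{lem}

\begin{proof}
We already noted that different variables have different values. Let $a \in M'$ and
$s = \supp(\crd(a))$. By~(\ref{small support}) and Lemma~\ref{coordinates}, $|s| \leq r$ and
$a \in \acl(B_s)$. So $a \in N_s$. By the definition of support, $a \notin N_t$ for
$t \subsetneq s$. Thus $a = a_{s,j}$ for some $j$. This proves surjectivity. It also shows that
$a_{s,j} \in \acl(B_s)$ whenever $j \in J_s$, so $J_s$ is finite.

By~(\ref{support}), a coordinate of $N_s$ belongs to $\crd(B_R)$ exactly when it belongs to
$\crd(B_s)$, and its support is then determined by the $N_t$ with $t \subseteq s$. So $J_s$ is
determined by $p_s$ and $y_s$, and Lemma~\ref{rule}(a) gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the last two lemmas $\mcM'$ is a countable model of $Th(\mcM)$, so it is isomorphic to $\mcM$.
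Let $\bar{s}$ be the $<_s$-increasing enumeration of $s$, and call $(|s|, j)$ the {\em tag} of
$a_{s,j}$. By Lemma~\ref{finite fibres}, only finitely many tags occur in $M'$, and whether
$a_{s,j} \in M'$ depends only on the tag and on the quantifier-free type of $\bar{s}$.
By Lemma~\ref{rule}(a), the type of a pair $(a_{s,j}, a_{t,k})$ depends only on the two tags and on
the quantifier-free type of $\bar{s}\bar{t}$ in $\mcR$.

Choose $n$ so large that each tag can be given its own equality pattern of $n$-tuples.
Represent $a_{s,j} \in M'$ by all $\bar{v}\bar{z} \in R^r \times R^n$ such that $\bar{v}$ begins with
$\bar{s}$ and $\bar{z}$ has the pattern of the tag $(|s|,j)$. There are only finitely many
quantifier-free types of each length. So the set of representatives, and the preimages of equality
and of the relations of $\mcM'$, are defined by quantifier-free formulas without parameters.

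Suppose now that two distinct elements $e_0$ and $e_1$ are named. Represent $a_{s,j}$ by the single
tuple that consists of $\bar{s}$, padded to length $r$ with $e_0$, followed by a word of fixed
length in $e_0$ and $e_1$ which codes the tag. This interpretation is bijective.
\end{proof}

\section{Proof of Lemma~\ref{one step}}\label{sec one step}

\noindent
We keep the notation of Section~\ref{sec interpretation}. The idea is to add a point $i$ to $F$ and
to take an element of $B_{s \cup \{i\}}$ with the correct type over $\acl(B_s)$. Its type over each
further $B_t$ is then corrected by adjusting one value of $\lambda$.

\medskip
\noindent
{\bf Lemma~\ref{one step}.} {\em
Let $F \subseteq R$ be finite, let $s \subseteq F$ with $|s| < r$, and let $w^*$ be a real element
with $w^* \ind_{B_s} B_F$. Then there are $i \in R \setminus F$ and $w \in B_{s \cup \{i\}}$ such
that $w \equiv_{\acl(B_F)} w^*$.}

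\begin{proof}
Let $i$ be a new point, and let $\mcA \in \mbK$ be any structure on $F \cup \{i\}$ which extends the
substructure of $\mcR$ on $F$. Put
\[ u = s \cup \{i\}, \qquad \mcS = [F]^{\leq r} \cup \mcP(u). \]
The types and sets of variables below are those of the family of $\mcA$. By an {\em extension} we
mean a system on $\mcS$ which realizes this family and agrees with our fixed system on
$[F]^{\leq r}$. Extensions exist by Proposition~\ref{gluing}.

By Lemma~\ref{rule}(c) there is a variable $z \in y_u$ whose value $w$, in some extension, satisfies
$w \equiv_{\acl(B_s)} w^*$ and $w \ind_{B_s} N_{<u}$. Since $\acl(B_s) \subseteq \dcl(N_s)$, this
holds for the value of $z$ in every realization of $p_u$ that extends $N_s$. In an extension we also
have $\crd(N_u) \cap \crd(N_F) = \crd(N_s)$, by~(\ref{meet}). So in every extension the value $w$ of
$z$ satisfies
\begin{equation}\label{witness}
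w \equiv_{\acl(B_s)} w^* \quad \text{and} \quad w \ind_{B_s} N_{<u}N_F.
\end{equation}

Suppose that $t \in [F]^{\leq r}$ and $t \not\subseteq s$, so that $u$ and $t$ are incomparable.
The term $\lambda_{|u|}(t,i)$ occurs in~(\ref{label}) only for pairs $\{v,t\}$ with $i \in v$ and
$|v| = |u|$. Within $\mcS$ this forces $v = u$, and the term occurs exactly once in $\ell(u,t)$.
By changing it we can therefore give $\ell(u,t)$ any value, while all other labels of pairs from
$\mcS$ stay the same. The only cells within $\mcS$ that are affected are those on
$\langle u,t' \rangle$ with $t' \supseteq t$. In particular the substructure on $F$, the type $p_u$
and the sets $y_v$ for $v \in \mcS$ do not change, and (\ref{witness}) remains true.

We go through these sets $t$ in order of nondecreasing size, and choose $\lambda_{|u|}(t,i)$ so that
\begin{equation}\label{goal}
\text{in every extension the value $w$ of $z$ satisfies } w \equiv_{B_t} w^*.
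\end{equation}
This is a condition on $p_{u,t}$, so later choices do not disturb it. For $t \subseteq s$ it holds
by~(\ref{witness}).

So let $t \not\subseteq s$, and assume that (\ref{goal}) holds for all proper subsets of $t$.
Take an extension for the current $\mcA$, let $w$ be the value of $z$, and put
\[ Z = \acl(B_sB_{<t}), \qquad W = N_{<u}N_{<t}. \]
Note that $Z \subseteq \acl(W)$. By binarity, $w$ and $w^*$ have the same type over $B_sB_{<t}$.
By~(\ref{witness}), the hypothesis on $w^*$ and Lemma~\ref{strong types}, we get $w \equiv_Z w^*$.
We also have $w \ind_Z W$ and $w^* \ind_Z B_t$. Since $t \not\subseteq u$, (\ref{meet}) and
Lemma~\ref{rule}(d) give
\[ \crd(B_t) \cap \crd(W) \ \subseteq \ \crd(B_t) \cap \crd(N_{<t}) \ \subseteq \ \crd(B_{<t}), \]
so $B_t \ind_Z W$. By the independence theorem there is $w'$ such that
\[ w' \equiv_{ZW} w, \qquad w' \equiv_{ZB_t} w^*, \qquad w' \ind_Z WB_t. \]
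Moving $w'$ over $ZWB_t$, we may assume that $w' \ind_Z WN_t$, and hence $w' \ind_W N_t$.
Choose $N'_u$ with $w'N'_u \equiv_W wN_u$ and $N'_u \ind_{Ww'} N_t$. Then $N'_u \ind_W N_t$.

By Lemma~\ref{completion}, $(N'_u, N_t)$ is a system on $\langle u,t \rangle$. Its type $q$ includes
the types of all proper subcells, because $N'_uN_{<t} \equiv N_uN_{<t}$ and $N_{<u}N_t$ has not been
changed. In this system $z$ has the value $w'$, and $w' \equiv_{B_t} w^*$. By Lemma~\ref{rule}(e) we
can choose $\ell(u,t)$ so that $p_{u,t}$ agrees with $q$ on $y_u \cup y_t$. This
secures~(\ref{goal}) for $t$.

When all choices have been made, embed the resulting $\mcA$ into $\mcR$ over $F$, and identify $i$
with its image. Our fixed system, restricted to $\mcS$, is then an extension. The value $w \in B_u$
of $z$ in it satisfies $w \equiv_{B_F} w^*$, by~(\ref{goal}) and binarity. Finally, (\ref{witness})
and Lemma~\ref{strong types} give $w \equiv_{\acl(B_F)} w^*$.
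\end{proof}

\section{Finite submodels, forbidden structures and Ramsey expansions}\label{sec finiteness}

\noindent
Parts (i) and (iii) of Theorem~\ref{finiteness} will follow from the interpretation.
For part~(ii) we need a version of Lemma~\ref{strong types} for closed sets that need not be
generated by real elements.

\begin{lem}\label{closed sets}
Let $X_1, \ldots, X_n$, with $n \geq 1$, be closed sets which all include the closed set $E$, and let
$X = \acl(X_1 \ldots X_n)$. Let $a$ and $a'$ be real tuples with $a \ind_E X$ and $a' \ind_E X$.
If $a \equiv_{X_j} a'$ for all $j$, then $a \equiv_X a'$.
\end{lem}

\begin{proof}
Moving $a'$ over $X$, we may assume that $a' \ind_X a$. Then $aa' \ind_E X$ and
$a \ind_{X_j} a'$ for all $j$. Fix $j$. Choose a real tuple $b$ with $X_j \subseteq \dcl(b)$ and
$b \ind_{X_j} a$, and choose $b'$ with $a'b' \equiv_{X_j} ab$. The independence theorem gives $b_j$
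with $b_j \equiv_{X_ja} b$, $b_j \equiv_{X_ja'} b'$ and $b_j \ind_{X_j} aa'$. Then
$X_j \subseteq \dcl(b_j)$, $a \equiv_{b_j} a'$ and $aa' \ind_E b_j$.

Let $B = b_1 \ldots b_n$. By binarity $a \equiv_B a'$, and by triviality $aa' \ind_E B$.
Since $X \subseteq \acl(B)$, Lemma~\ref{strong types} gives $a \equiv_X a'$.
\end{proof}

\begin{prop}\label{helly}
Let $n = 2r + 1 + 2\tau(2r+1)$. Let $D$ be a finite real set and, for each $d \in D$, let $q_d(x)$ be
a 1-type over $\{d\}$. If every union of at most $n$ of these types is consistent, then
$\bigcup_{d \in D} q_d$ is consistent.
\end{prop}

\begin{proof}
We may assume that $D \neq \es$. For nonempty $D' \subseteq D$ with $|D'| \leq n$, the union $q_{D'}$
of the $q_d$ with $d \in D'$ determines a complete type over $D'$, by binarity. Start with a
one-element subset of $D$, and add one or two elements at a time as long as this can lower the SU-rank
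of the type. There are at most $r$ such steps. We obtain $D_0$ with $|D_0| \leq 2r+1$ such that
$q_{D_0dd'}$ does not fork over $D_0$, for all $d, d' \in D$. Put $E = \acl(D_0)$.

Some 1-type $\pi$ over $E$ is consistent with each of the types $q_{D_0dd'}$. For otherwise we could
add to $D_0$ two elements for every 1-type over $E$, and get a set $D'$ with $|D'| \leq n$ and
$q_{D'}$ inconsistent.

By Lemma~\ref{strong types}, $\pi \cup q_{D_0d}$ determines a complete type $\pi_d$ over
$\acl(D_0d)$, and $\pi_d$ does not fork over $E$. Let $a_d$ realize it. By the choice of $\pi$, any
two of the types $\pi_d$ are consistent with each other. For $c \in \crd(D)$ put $X_c = \acl(Ec)$.
It follows that all $\pi_d$ with $c \in \crd(d)$ have the same restriction to $X_c$, which we call
$\pi^c$.

List $\crd(D)$ as $c_1, \ldots, c_k$ so that all initial segments are downward closed, and let
$Y_j = \acl(Ec_1 \ldots c_j)$. We show by induction on $j$ that
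$\pi \cup \pi^{c_1} \cup \ldots \cup \pi^{c_j}$ has a realization $a$ with $a \ind_E Y_j$.
This is clear for $j = 0$. Let $a$ work for $j-1$, and choose $d \in D$ with $c_j \in \crd(d)$.
Let $Z$ be the algebraic closure of $E$ and the coordinates $e \subsetneq c_j$. The elements $a$ and
$a_d$ have the same type over $E$ and over each such $X_e$, and both are independent from $Z$ over
$E$. So $a \equiv_Z a_d$ by Lemma~\ref{closed sets}. By Lemma~\ref{coordinates},
$X_{c_j} \ind_Z Y_{j-1}$. The independence theorem over $Z$, applied to $\tp(a/Y_{j-1})$ and
$\tp(a_d/X_{c_j})$, and transitivity give an element that works for $j$.

Let $a$ work for $j = k$, and let $d \in D$. Then $a$ and $a_d$ have the same type over $E$ and over
$X_c$ for all $c \in \crd(d)$. By Lemmas~\ref{closed sets} and~\ref{coordinates}(i) they have the
same type over $\acl(Ed)$. So $a$ realizes $q_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finiteness}]
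We identify $\mcM$ with the structure $\mcM'$ of Section~\ref{sec interpretation}.

(i) Let $\varphi$ be a sentence true in $\mcM$, and let $\varphi^*$ be its translation under the
parameter-free interpretation, so that $\mcR \models \varphi^*$. By the zero-one law for parametric
classes \cite[Section~4.2]{EF}, every sentence true in $\mcR$ is true in almost all large members of
$\mbK$. So $\varphi^*$ holds in a finite substructure $\mcR_0$ of $\mcR$ which is large enough to
realize all the equality patterns used for tags. The interpreting formulas are quantifier-free. Hence
they interpret in $\mcR_0$ the finite substructure of $\mcM$ with universe
$\{a_{s,j} : s \in [R_0]^{\leq r}, \ j \in J_s\}$. This substructure satisfies $\varphi$.

(ii) Let $n$ be as in Proposition~\ref{helly}. Let $\mcC$ be a finite structure with more than $n+1$
elements whose proper substructures are all permitted. Fix $e \in C$ and identify $C \setminus \{e\}$
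with a subset $D$ of $M$. For $d \in D$ let $q_d$ be the 1-type determined by the quantifier-free type
of $e$ over $d$ in $\mcC$. By homogeneity, any $n$ of these types have a common realization. So all of
them have one, and $\mcC$ is permitted. Thus minimal forbidden structures have at most $n+1$ elements.

It follows that the age of $\mcM$ is decidable. The theory of a homogeneous structure is axiomatized
by the sentences that exclude the forbidden structures together with the extension axioms of its age
\cite[Section~7.4]{Hod}. So $Th(\mcM)$ is complete and recursively axiomatized, and hence decidable.

(iii) Let $\mcR^<$ be the Fra\"{i}ss\'{e} limit of the class of all expansions of members of $\mbK$ by
a linear order. We may take it to be an expansion of $\mcR$. In the presence of this order, the data
of Definition~\ref{def R} amount to an arbitrary colouring of the $k$-element sets with a fixed finite
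set of colours, for each $k \leq r+1$. Ordered structures of this kind form a Ramsey class
\cite{AH, NR}. By \cite{KPT}, the automorphism group of a homogeneous structure is extremely amenable
if and only if its age is a Ramsey class of rigid structures. So $\Gamma = \Aut(\mcR^<)$ is extremely
amenable.

The group $\Gamma$ acts continuously on $\mcM$, by automorphisms, through
$\gamma \cdot a_{s,j} = a_{\gamma(s),j}$. Expand $\mcM$ to $\mcM^*$ by one relation for each of the
finitely many orbits of $\Gamma$ on $M^k$, for $k \leq r+1$. Consider a finite partial isomorphism of
$\mcM^*$. It preserves tags, so it has the form $a_{s_\nu, j_\nu} \mapsto a_{t_\nu, j_\nu}$.
Any $r+1$ of the maps $\bar{s}_\nu \mapsto \bar{t}_\nu$ are restrictions of a single member of
$\Gamma$. Since $\mcR^<$ is $(r+1)$-ary and $r + 1 \geq 2$, the union of all these maps is a partial
isomorphism of $\mcR^<$, and so it extends to a member of $\Gamma$. This shows that $\mcM^*$ is
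homogeneous and that the image of $\Gamma$ is dense in $\Aut(\mcM^*)$. Therefore $\Aut(\mcM^*)$ is
extremely amenable, and the age of $\mcM^*$ is a Ramsey class.
\end{proof}

\section{Examples that require large arity}\label{sec examples}

\noindent
We now prove Theorem~\ref{optimal}. In this section $\mcR$ is an arbitrary random structure and
$C \subseteq R$ is the finite set of parameters of an interpretation. The elements and imaginaries of
the interpreted structure are regarded as elements of $\mcR\meq$. Within the two proofs, types,
closures and ranks refer to $\mcR\meq$.

\subsection{A generic graph with nested equivalence relations}

Let $\mcG_r$ be the Fra\"{i}ss\'{e} limit of the class of finite graphs equipped with equivalence
relations $E_1 \supseteq \ldots \supseteq E_{r-1}$, and let $E_r$ be equality. Call two sets
independent over a third if every $E_j$-class, $1 \leq j \leq r$, that meets the first two also meets
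the third. As edges can be chosen freely, this relation satisfies the hypotheses of the Kim--Pillay
theorem. So $\mcG_r$ is binary, homogeneous and simple, and its SU-rank is $r$.
We count types, as in the familiar argument that separates random hypergraphs of different arities
\cite{Hru}.

\begin{proof}[Proof of Theorem~\ref{optimal}(i)]
Suppose that $\mcG_r$ is interpreted over $C$ in an $r$-ary random structure $\mcR$.
There are infinitely many $E_1$-classes, and for $j < r$ each $E_j$-class includes infinitely many
$E_{j+1}$-classes. So we can choose nested classes $a_1, \ldots, a_r$ with
$a_j \notin \acl(Ca_1 \ldots a_{j-1})$. Then $a = a_r$ is a vertex and $\su(a/C) \geq r$.

Write $a = f(\bar{a})$, where $f$ is a $C$-definable function and $\bar{a}$ consists of $d$ distinct
elements of $R \setminus C$. Let $S = (\acl(Ca) \cap R) \setminus C$. By Fact~\ref{random fact}(i),
all elements of $S$ are entries of $\bar{a}$. Choose $\bar{a}' \equiv_{\acl(Ca)} \bar{a}$ with
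$\bar{a}' \ind_{Ca} \bar{a}$. The common entries of these tuples are in $S$, so
$\bar{a} \ind_{CS} \bar{a}'$. As $a = f(\bar{a}) = f(\bar{a}')$, we get $a \in \acl(CS)$.
Hence $|S| \geq r$.

Let $k$ be large. By Definition~\ref{def random} and homogeneity there are disjoint $k$-element sets
$W_1, \ldots, W_d \subseteq R$ such that every $\bar{b} \in W_1 \times \ldots \times W_d$ realizes
$\tp(\bar{a}/C)$. Through its algebraic closure over $C$, the vertex $f(\bar{b})$ determines the
entries of $\bar{b}$ in the positions that correspond to $S$. So the set $Y$ of these vertices has at
least $k^r$ elements. Every subset of $Y$ is the set of neighbours in $Y$ of some vertex. Therefore
the tuples that represent vertices have at least $2^{k^r}$ types over $CW_1 \ldots W_d$.
But this set has $O(k)$ elements, the tuples have a fixed length, and $\mcR$ is $r$-ary with quantifier
elimination. So the number of types is at most $2^{O(k^{r-1} + \log k)}$, a contradiction.
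\end{proof}

\subsection{A finite cover}

The second example is a non-split finite cover of a standard kind; see \cite{EMI} for the general
theory. Let $p$ be a prime, let $T$ be the set of $p$-tuples of distinct natural numbers, and let
$\rho(e_0, \ldots, e_{p-1}) = (e_1, \ldots, e_{p-1}, e_0)$. Take a set $H$, a surjection
$\pi : H \to T$ and a permutation $\sigma$ of $H$ such that $\pi\sigma = \rho\pi$ and the preimage of
each $\rho$-orbit is a single $\sigma$-cycle of length $p^2$. Let $\mcH_p$ be the structure on $H$ with
the binary relations
\[ \sigma^k(x) = y \quad (k < p^2) \qquad \text{and} \qquad \pi(x)_i = \pi(y)_j \quad (i, j < p). \]

A finite partial isomorphism $h$ of $\mcH_p$ induces a finite partial injection of $\omega$. Extend the
latter to a permutation $g$ of $\omega$. In each $\sigma$-cycle choose a point $x$, in the domain of
$h$ if possible. Send $x$ to a point above $g(\pi(x))$, namely to $h(x)$ if this is defined, and extend
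the map so that it commutes with $\sigma$. The result is an automorphism which extends $h$.
So $\mcH_p$ is homogeneous. By quantifier elimination there are only countably many 1-types over any
countable set, so it is stable. The set $\omega$ is a sort of $\mcH_p\meq$ on which only the structure
of a pure set is induced, and every $x$ is algebraic over the entries of $\pi(x)$. Thus $\mcH_p$ has
height~1.

\begin{proof}[Proof of Theorem~\ref{optimal}(ii)]
Suppose that $\mcH_p$ is interpreted over $C$ in a $(p-1)$-ary random structure $\mcR$. Choose an
element of the sort $\omega$ outside $\acl(C)$. Write it as $f(\bar{a})$, where $f$ is $C$-definable and
$\bar{a}$ consists of distinct elements of $R \setminus C$.

Let $A$ be the disjoint union of $C$ and of copies $\bar{a}_0, \ldots, \bar{a}_{p-1}$ of $\bar{a}$, and
give each $C\bar{a}_i$ the structure of $C\bar{a}$. The group $\mbbZ/p\mbbZ$ acts on $A$ by fixing $C$
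and shifting the copies. A subset of $A$ that has fewer than $p$ elements and is not included in $C$ has
trivial stabilizer. So we can put compatible permitted structures on all remaining subsets of size less
than $p$ in an invariant way: proceed by size, apply Definition~\ref{def random} to one set in each
orbit, and transfer the result. By Definition~\ref{def random} again, all these structures and those on
the $C\bar{a}_i$ are induced by one permitted structure on $A$. The shift is an automorphism of it,
because the vocabulary is $(p-1)$-ary. Embed $A$ into $\mcR$ over $C$ and extend the shift to
$\gamma \in \Aut(\mcR)$. Then $\gamma$ induces an automorphism of $\mcH_p$. By
Fact~\ref{random fact}(ii), $\gamma^p$ fixes $\acl(A)$ pointwise.

The elements $e_i = f(\bar{a}_i)$ are distinct, since they are pairwise independent and nonalgebraic
over $C$. Take $x \in H$ with $\pi(x) = (e_0, \ldots, e_{p-1})$, so that $x \in \acl(A)$. From
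$\pi(\gamma x) = \rho\pi(x)$ we get $\gamma x = \sigma^k x$ for some $k \equiv 1 \pmod p$. As $\gamma$
commutes with $\sigma$,
\[ \gamma^p x \ = \ \sigma^{kp}x \ = \ \sigma^p x \ \neq \ x. \]
This contradicts that $\gamma^p$ fixes $\acl(A)$.
\end{proof}

\end{document}
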